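\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pr}[1]{\mathrm{Pr}_T(\ulcorner #1 \urcorner)}
\newcommand{\con}{\mathrm{Con}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\PA}{\mathrm{PA}}


\begin{document}

\title{A Sharp Form of the Second Incompleteness Theorem
and a Converse to Chaitin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kritchman and Raz derived G\"odel's second incompleteness theorem from a
statement about counting. Let $m$ be the number of integers in
$\{0,\ldots,2^{L+1}\}$ of Kolmogorov complexity greater than $L$. If a theory
$T$ is consistent and $L$ is large, then every lower bound on $m$ that $T$
proves can be raised by $1$, and this implication is provable in $T$. We
replace $1$ by $2^{L-H(T|L)-O(1)}$, where $H$ is prefix complexity. For a fixed
theory, this is a constant fraction of the whole range. The bound is exact, up
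to a constant factor, for every member of every recursively enumerable
hierarchy of theories.

We then apply the argument to Chaitin's incompleteness theorem. Along any such
hierarchy, the least constant for which a theory proves Chaitin's theorem about
itself equals the Kolmogorov complexity of the theory, up to an additive
constant. We show that both exact results fail for arbitrary families of
theories.
\end{abstract}

By the second incompleteness theorem~\cite{Godel}, a consistent
theory\footnote{All theories in this paper have recursively enumerable axioms
and contain elementary arithmetic, $\EA=I\Delta_0+\exp$. Peano Arithmetic (PA),
its fragments $I\Sigma_n$ for $n\ge1$, and ZFC are examples.} $T$ becomes
stronger when its consistency statement $\con(T)$ is added as an axiom. The
theorem does not say by how much. The proof by Kritchman and Raz~\cite{KR}
supplies a scale on which the difference can be measured, and shows that it is
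at least one unit. Our aim is to find the right number of units.

\section*{Chaitin's Theorem and Its Constant}

Let $K(x)$ be the Kolmogorov complexity of the integer $x$, that is, the least
number of bits in a program that prints $x$ and halts.
Chaitin~\cite{Chaitin} showed that for every consistent theory $T$ there is an
$L$ such that $T$ proves no statement ``$K(x)>L$''. If we identify $T$ with the
number of a machine that lists its axioms, then one can take $L=K(T)+O(1)$.

It is tempting to conclude that the least such $L$ measures the complexity of
the theory. Van Lambalgen~\cite{Lambalgen} and Raatikainen~\cite{Raatikainen}
explained why this is wrong. For instance, an $L$ that works for PA works for
all the fragments $I\Sigma_n$, although their complexities are unbounded.

There is, however, a second constant. Chaitin's proof can be formalized
(see~\cite{Kikuchi}), so for large $L$,
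\begin{equation}\label{chaitin}
T\vdash\ \con(T)\rightarrow\bigwedge_{x\le 2^{L+1}}\neg\pr{K(x)>L},
\end{equation}
where $\mathrm{Pr}_T$ expresses provability in $T$. Denote by $L(T)$ the least
$L$ for which Equation~\ref{chaitin} holds. The example above says nothing
about $L(I\Sigma_n)$, because it relies on the consistency of PA, and
Equation~\ref{chaitin} allows only the consistency of $I\Sigma_n$.

\section*{The Second Incompleteness Theorem}

Kritchman and Raz obtain the second incompleteness theorem from
Equation~\ref{chaitin} by imitating a well-known paradox.

\begin{quote}
{\bf The surprise examination paradox:} a class is promised an exam next week,
on a day that it will be unable to predict. The students cross off the last
day, on which the exam would be expected. They then cross off the last
remaining day for the same reason, and continue until no day is left.
\end{quote}

Let $I=\{0,\ldots,2^{L+1}\}$ and $N=|I|=2^{L+1}+1$. Call $x$ {\em
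incompressible} if $K(x)>L$, and let $m$ be the number of incompressible
members of $I$. Counting programs gives $m\ge1$. Consider the sentence
\begin{equation}\label{step}
\con(T)\rightarrow\bigwedge_{i=1}^{N}
\bigl(\pr{m\ge i}\rightarrow m\ge i+d\bigr).
\end{equation}
It says that one appeal to consistency crosses off $d$ more days. The argument
of~\cite{KR} proves this sentence in $T$, for $d=1$ and large $L$. If $T$ also
proved $\con(T)$, it would prove $m\ge2$, then $m\ge3$, and finally $m>N$, so
it would be inconsistent.

Later accounts of this proof, including Shen's~\cite{Shen} and Coquand's
machine-checked version~\cite{Coquand}, also advance one day at a time.
Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren~\cite{BRSTV} studied what
follows from axioms of the form ``$K(x)>L$''. Our question goes in the opposite
direction: we ask what follows about such statements from consistency. A
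related proof of the second incompleteness theorem, using existentially closed
models, is due to Adamowicz and Bigorajska~\cite{AB}. For strengthenings of a
different kind, concerning the lengths of proofs, see~\cite{Pudlak}.

The closest precedent for our converse is a discussion from 2011.
Nelson~\cite{Nelson} tried to show that arithmetic is inconsistent by running
the Kritchman--Raz argument along a hierarchy of weak systems, with a fixed
$L$. Tao and Tausk found the error. Tao argued that a hierarchy with more than
$2^L$ levels has a level of complexity above $L$, and that Chaitin's theorem
cannot be arithmetized for that level. Raatikainen objected that a complex
theory can have a small Chaitin constant (see~\cite{FOM} for the exchange).
The ideas of following a hierarchy and of counting its levels are thus Nelson's
and Tao's. We will see that, for theories containing EA, the principle that Tao
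appealed to is true along hierarchies and false in general.

\section*{Our Results and Approach}

Let $s_L(T)$ be the largest $d\ge0$ for which $T$ proves Sentence~\ref{step}.
(It is infinite if $T+\con(T)$ is inconsistent.) Let $H(T|L)$ be the prefix
complexity of $T$ given $L$, that is, the length of a shortest self-delimiting
program that computes $T$ from $L$.

\begin{quote}
{\bf Theorem 1.} There is a constant $c$, independent of the theory, such that
for every $T$ and every $L\ge H(T|L)+c$,
$$s_L(T)\ \ge\ 2^{L-H(T|L)-c}.$$
Moreover, for this value of $d$, Sentence~\ref{step} is provable already in EA.
\end{quote}

For a fixed $T$, the quantity $H(T|L)$ is bounded. Hence Theorem~1 implies the
second incompleteness theorem, which is not used in its proof. It also gives a
quantitative form of that theorem. Let $\mu_L(T)$ be the largest $i$ such that
$T\vdash m\ge i$ (infinite if $T$ is inconsistent). Then for every consistent
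$T$ and all large $L$,
\begin{equation}\label{gain}
\mu_L(T+\con(T))\ \ge\ \mu_L(T)+2^{L-H(T|L)-c}.
\end{equation}
So however many days $T$ can cross off by any means, $\con(T)$ crosses off a
further constant fraction of the week. If $L$ is chosen to encode $T$, the
fraction does not even depend on $T$. The induction of Kritchman and Raz then
ends after an absolutely bounded number of rounds.

The idea of the proof is to strengthen Chaitin's theorem. Instead of one short
program, we use $d$ short programs that carry out the same search and divide
its result among them. This shows that a consistent $T$ cannot prove of any
list of $d$ integers that {\em at least one} of them is incompressible. Now
suppose that $T$ proves $m\ge i$, while in fact $m<i+d$. The theory can verify
all the compressible members of $I$. Fewer than $i+d$ candidates remain, and
$T$ knows that at least $i$ of them are incompressible. So it knows that any
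$d$ candidates include an incompressible one, which is impossible.

To see why this cannot be improved, let a sequence of stronger and stronger
theories take turns. Each theory starts where the previous one stopped, and
they all share the same week. Say that $S$ is {\em above} $T$ if $S$ proves
every $\Pi_1$ theorem of $T+\con(T)$. This holds, for example, if $S$ contains
$T$ and proves its consistency. A {\em hierarchy} is a set of theories such
that
\begin{itemize}
\item of any two distinct members, one is above the other, and
\item $T+\con(T)$ is consistent for every member $T$.
\end{itemize}
The theories $I\Sigma_n$ form a hierarchy (see~\cite{HP}). So do the theories
$\PA_0=\PA$, $\PA_{n+1}=\PA_n+\con(\PA_n)$. So do the theories ZFC + ``there
are at least $n$ inaccessible cardinals'', if they are all consistent.

\begin{quote}
{\bf Theorem 2.} For every hierarchy $\mathcal F$ and every $L$,
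$$\sum_{T\in\mathcal F}s_L(T)\ \le\ 2^{L+1}.$$
If $\mathcal F$ is recursively enumerable, then there is a constant
$c_{\mathcal F}$ such that for every $T\in\mathcal F$ and every $L$,
$$s_L(T)\ \le\ 2^{L-H(T|L)+c_{\mathcal F}}.$$
\end{quote}

Thus Theorem~1 is tight for each individual member of the hierarchy, and for
each $L$ to which it applies. For example, one appeal to the consistency of
$I\Sigma_n$ is worth $\Theta(2^{L-H(n|L)})$ days. The same method determines
the constant in Equation~\ref{chaitin}.

\begin{quote}
{\bf Theorem 3.} Let $\mathcal F$ be a recursively enumerable hierarchy. Then
$L(T)=K(T)+O(1)$ for all $T\in\mathcal F$, where the constant depends on
$\mathcal F$ but not on $T$. In particular,
$$L(I\Sigma_n)=K(n)+O(1)\qquad\mbox{and}\qquad L(\PA_n)=K(n)+O(1).$$
\end{quote}

After proving these theorems, we determine which other $\Pi_1$ axioms give a
gain of order $2^L$ in every programming language. We end with two examples
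that mark the limits of Theorems~2 and~3.

\section*{The Formal Proof}

A theory is given by a Turing machine that lists arithmetical sentences, which
are added to the axioms of EA. (For ZFC, the machine lists the arithmetical
theorems.) Both $\con(T)$ and the complexity of $T$ refer to this machine. A
$T$-proof includes a record of the computation that lists the axioms it uses,
so that proofs can be checked in elementary time. The formula $\pr{A}$ says
that $A$ has a $T$-proof, and $\con(T)$ is $\neg\pr{0=1}$. We call a sentence
$\Sigma_1$ or $\Pi_1$ if it is equivalent in EA to a sentence of that form.

We use the following standard facts (see~\cite{HP}).
\begin{enumerate}
\item[(P1)] EA proves every true $\Sigma_1$ sentence. In particular, if
$T\vdash A$ then $\EA\vdash\pr{A}$.
\item[(P2)] $\EA\vdash\pr{A\rightarrow B}\rightarrow(\pr{A}\rightarrow\pr{B})$.
\item[(P3)] If $A$ is a $\Sigma_1$ sentence, then
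$\EA\vdash A\rightarrow\pr{A}$.
\end{enumerate}

A {\em programming language} is a machine $U$, and $K(x)$ is the least length
of a binary string $p$ with $U(p)=x$. As in~\cite{BRSTV}, we require $U$ to be
provably optimal. That is, for every machine $F$ there is a constant $c_F$ such
that
\begin{equation}\label{optimal}
\EA\vdash\ \forall p\,\forall x\ \bigl(F(p)=x\rightarrow K(x)\le|p|+c_F\bigr).
\end{equation}
The usual universal machine, which reads a description of $F$ and then the
input $p$, has this property. To define $H$, fix an optimal machine $V(q,L)$
such that, for each $L$, the strings $q$ on which it halts form a prefix-free
set. Nothing about the optimality of $V$ needs to be provable.

In every formal derivation below, $L$ is a fixed numeral. We take ``$m\ge i$''
to be the disjunction, over all $i$-element sets $X\subseteq I$, of the
sentences $\bigwedge_{x\in X}(K(x)>L)$. An empty disjunction is $0=1$. Thus
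``$m\ge i$'' is $\Pi_1$, and it is $0=1$ when $i>N$. There are fewer than $N$
programs of length at most $L$, so $\EA\vdash m\ge1$. For $Y\subseteq I$, put
$$D_Y\ \equiv\ \bigvee_{y\in Y}(K(y)>L).$$

We first prove Chaitin's theorem for lists. The search in the proof is the one
used by Chaitin, and in a similar form by Kripke~\cite{Kripke}.

\begin{quote}
{\bf Lemma.} There is a constant $c$ with the following property. If
$L\ge H(T|L)+c$ and $d=2^{L-H(T|L)-c}$, then for every $Y\subseteq I$ with
$|Y|\le d$,
$$\EA\vdash\ \con(T)\rightarrow\neg\pr{D_Y}.$$
\end{quote}

\noindent{\bf Proof.} Let $F$ be the machine that acts as follows on an input
of the form $1^r0z$.
\begin{enumerate}
\item It sets $L=|z|+2r+1$.
\item It looks for a prefix $q$ of $z$ on which $V(q,L)$ halts. There is at
most one. Writing $z=qj$, it sets $T=V(q,L)$ and $d=2^{|j|}$, and regards $j$
as an integer in $\{1,\ldots,d\}$.
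\item It searches for the first $T$-proof of a sentence $D_Z$ with
$Z\subseteq I$ and $|Z|\le d$.
\item It prints the $j$-th element of $Z$, if there is one.
\end{enumerate}
Now take $r=c_F$ and $c=2r+1$. Given $T$ and $L$, let $q$ be a string of length
$H(T|L)$ with $V(q,L)=T$. Consider the $d$ inputs $1^r0qj$ with
$|j|=L-|q|-c$. Each has length $L-r$. On each of them, the first two stages
halt with the intended values of $L$, $T$ and $d$, and EA verifies this by
(P1).

Reason in EA, and suppose that $\pr{D_Y}$. Then there is a first proof of the
kind sought in the third stage. Let $D_Z$ be its conclusion. The search finds
this proof in a number of steps elementary in its code, and finds the same
proof on all $d$ inputs. Hence every element of $Z$ is printed on one of these
inputs. By Equation~\ref{optimal}, every element of $Z$ has complexity at most
$(L-r)+c_F=L$, so $\neg D_Z$ holds. This is one of finitely many fixed
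$\Sigma_1$ sentences, and (P3) gives $\pr{\neg D_Z}$. Since also $\pr{D_Z}$,
the theory $T$ is inconsistent. \qed

\medskip
\noindent{\bf Proof of Theorem 1.} Let $c$ and $d$ be as in the lemma, and fix
$1\le i\le N$. For $X\subseteq I$, let $C_X$ be the $\Sigma_1$ sentence
$\bigwedge_{x\in I\setminus X}(K(x)\le L)$.
\begin{enumerate}
\item Since $C_X$ holds when $X$ is the set of incompressible members of $I$,
$$\EA\vdash\ \neg(m\ge i+d)\rightarrow\bigvee_{|X|<i+d}C_X.$$

\item Fix $X$ with $|X|<i+d$, and choose $Y\subseteq X$ of size
$\min(d,|X|)$. Then $|X\setminus Y|<i$, so every $i$-element subset of $X$
meets $Y$. Therefore the following is a tautology:
$$C_X\wedge(m\ge i)\rightarrow D_Y.$$

\item Applying (P1) and (P2) to this tautology gives
$$\EA\vdash\ \pr{C_X}\wedge\pr{m\ge i}\rightarrow\pr{D_Y}.$$

\item Since $C_X$ is $\Sigma_1$, (P3) gives
$$\EA\vdash\ C_X\wedge\pr{m\ge i}\rightarrow\pr{D_Y}.$$

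\item Since $|Y|\le d$, the lemma gives
$$\EA\vdash\ \con(T)\wedge\pr{m\ge i}\rightarrow\neg C_X.$$

\item This holds for every $X$ with $|X|<i+d$. By the first item,
$$\EA\vdash\ \con(T)\wedge\pr{m\ge i}\rightarrow m\ge i+d.$$
\end{enumerate}
Taking the conjunction over $i$ yields Sentence~\ref{step}. \qed

\medskip
For Theorem~2 we need the conditional form of the coding theorem of Levin and
Chaitin (see~\cite{SUV}, Chapter~4). It states that if a function $P(x,y)\ge0$
is computably approximable from below, and $\sum_xP(x,y)\le1$ for every $y$,
then $P(x,y)\le2^{-H(x|y)+O(1)}$, with a constant that depends only on $P$.

\medskip
\noindent{\bf Proof of Theorem 2.} The relation ``above'' is transitive. Hence
any finitely many distinct members of $\mathcal F$ can be listed as
$T_1,\ldots,T_n$, with each one above the previous one. Put $i_0=1$ and
$i_k=i_{k-1}+s_L(T_k)$. We show by induction on $k\ge1$ that
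$$T_k+\con(T_k)\vdash\ m\ge i_k.$$
\begin{enumerate}
\item We have $T_k\vdash m\ge i_{k-1}$. For $k=1$, this holds because
$\EA\vdash m\ge1$. For $k>1$, the sentence is a $\Pi_1$ theorem of
$T_{k-1}+\con(T_{k-1})$, and $T_k$ is above $T_{k-1}$.
\item Since $T_k$ is consistent, $i_{k-1}\le N$. By (P1), $T_k$ proves
$\mathrm{Pr}_{T_k}(\ulcorner m\ge i_{k-1}\urcorner)$.
\item The theory $T_k$ proves Sentence~\ref{step} for itself with
$d=s_L(T_k)$. The conjunct with $i=i_{k-1}$ gives the claim.
\end{enumerate}
Since $T_n+\con(T_n)$ is consistent, $i_n\le N$. Thus
$\sum_k s_L(T_k)\le2^{L+1}$, which proves the first assertion.

Now let $\mathcal F$ be recursively enumerable. Put $P(T,L)=s_L(T)/2^{L+1}$ for
$T\in\mathcal F$, and $P(T,L)=0$ otherwise. We can approximate $P$ from below
by enumerating $\mathcal F$ and searching for proofs of Sentence~\ref{step}. By
the first assertion, $\sum_TP(T,L)\le1$. The coding theorem gives the second
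assertion. \qed

\section*{A Converse to Chaitin's Theorem}

So far, Chaitin's theorem has been a tool for analyzing the examination. We now
use the examination to show that the constant in the formalized Chaitin theorem
cannot be lowered. In fact, we obtain a lower bound for every proof of
$\Pi_1$-incompleteness that assumes only consistency, even a proof that does
not say which sentence is unprovable.

\begin{quote}
{\bf Theorem 4.} Let $\mathcal F$ be a recursively enumerable hierarchy, and
let $\pi_1,\pi_2,\ldots$ be a computable sequence of $\Pi_1$ sentences. There
is a constant $c$ such that, if $T\in\mathcal F$ and
\begin{equation}\label{list}
T\vdash\ \con(T)\rightarrow\bigvee_{j\le2^\ell}
\bigl(\pi_j\wedge\neg\pr{\pi_j}\bigr),
\end{equation}
then $\ell\ge K(T)-c$.
\end{quote}

For example, let the sentences $\pi_j$ assert that the various programs, taken
in order of length, do not halt. Then $T+\con(T)$ cannot show that $T$ fails to
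recognize some non-halting program of length below $K(T)-O(1)$.

\medskip
\noindent{\bf Proof.} Fix $\ell$, and let $\mathcal F_\ell$ be the set of
$T\in\mathcal F$ that satisfy Equation~\ref{list}. Let $h$ be the number of
true sentences among $\pi_1,\ldots,\pi_{2^\ell}$. We express ``$h\ge i$'' by a
$\Pi_1$ sentence, in the same way as ``$m\ge i$''.

Suppose that $T\in\mathcal F_\ell$ and $T\vdash h\ge i$. We claim that
$T+\con(T)\vdash h\ge i+1$. Reason in $T+\con(T)$, and assume that $h=i$. Let
$X$ be the set of the $i$ indices of true sentences. By (P3), $T$ proves
$\neg\pi_j$ for every $j\le2^\ell$ outside $X$. By (P1), it also proves
$h\ge i$. Hence it proves $\pi_j$ for every $j\in X$. This contradicts
Equation~\ref{list}, and the claim follows.

Let $T_1,\ldots,T_n$ be distinct members of $\mathcal F_\ell$, each above the
previous one. Starting from $h\ge0$, the claim gives
$T_k+\con(T_k)\vdash h\ge k$ by induction on $k$. Since $T_n+\con(T_n)$ is
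consistent, $n\le2^\ell$. Thus $|\mathcal F_\ell|\le2^\ell$.

The set $\mathcal F_\ell$ can be enumerated effectively from $\ell$. Write the
position of $T$ in this enumeration as a string of exactly $\ell$ bits. The
string determines $\ell$, and then $T$. Hence $K(T)\le\ell+O(1)$. \qed

\medskip
\noindent{\bf Proof of Theorem 3.} For the lower bound, list the sentences
``$K(x)>L$'' with $x\le2^{L+1}$, first for $L=0$, then for $L=1$, and so on.
Those with a given $L$ occur among the first $2^{L+3}$ entries, and EA proves
that one of them is true. So Equation~\ref{chaitin} implies
Equation~\ref{list} with $\ell=L+3$. Theorem~4 gives $L(T)\ge K(T)-O(1)$.

The upper bound is Chaitin's, and holds for every theory. In the proof of the
lemma, replace the second stage of $F$ by ``set $T=U(z)$ and $d=j=1$''. Let $r$
be the constant of Equation~\ref{optimal} for the new machine, and let $z$ be a
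shortest program for $T$. The same reasoning proves Equation~\ref{chaitin} with
$L=K(T)+2r+1$.

Finally, the maps $n\mapsto I\Sigma_n$ and $n\mapsto\PA_n$ are computable and
one-to-one, so they preserve complexity up to an additive constant. \qed

\section*{Other Axioms in Place of Consistency}

Which property of $\con(T)$ accounts for the gain in Equation~\ref{gain}? Call
a $\Pi_1$ sentence $\pi$ {\em robustly unprovable} in $T$ if no consistent
extension of $T$ by a $\Sigma_1$ sentence proves $\pi$. In the usual
terminology, $\neg\pi$ is $\Pi_1$-conservative over $T$. Kreisel observed that
$\con(T)$ has this property (see~\cite{Lindstrom}, Chapter~5). It turns out to
be exactly the property that is needed.

\begin{quote}
{\bf Theorem 5.} Let $T$ be consistent, and let $\pi$ be a $\Pi_1$ sentence.
\begin{enumerate}
\item[(a)] If $\pi$ is robustly unprovable in $T$, then for every programming
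language there is a $c$ such that $\mu_L(T+\pi)\ge\mu_L(T)+2^{L-c}$ for all
$L\ge c$.
\item[(b)] Otherwise, there is a programming language in which
$\mu_L(T+\pi)=\mu_L(T)$ for all $L$.
\end{enumerate}
\end{quote}

\noindent{\bf Proof.} (a) We may assume that $T+\pi$ is consistent. Write $\pi$
as $\forall t\,\psi(t)$, with $\psi$ bounded. Let $m_t$ be the number of
members of $I$ that no program of length at most $L$ prints within $t$ steps.

Let $F$ be the following machine. On input $1^r0j$, it sets $L=|j|+2r+1$ and
searches for the least $t$ with $\neg\psi(t)$. It then prints the $j$-th of the
$m_t$ unprinted members of $I$, if there is one. Take $r=c_F$ and $c=2r+1$.
Fix $L\ge c$ and put $d=2^{L-c}$. By Equation~\ref{optimal}, applied to the $d$
inputs with $|j|=L-c$, EA proves that if $t$ is the least counterexample to
$\pi$, then $m\le\max(m_t-d,0)$. Since $m\ge1$, this gives $m\le m_t-d$.

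Let $i=\mu_L(T+\pi)$. The theory $T+\pi+(m\le i)$ is consistent, and it proves
the $\Sigma_1$ sentence
$$\tau\ \equiv\ \exists u\ \bigl(m_u\le i\ \wedge\ \forall t\le u\ \psi(t)\bigr).$$
So $T+\tau$ is consistent. By robust unprovability, $T+\tau+\neg\pi$ is
consistent too. In this theory, the least counterexample $t$ to $\pi$ exceeds
$u$, and hence $m\le m_t-d\le m_u-d\le i-d$. Therefore $\mu_L(T)\le i-d$.

(b) Let $\tau$ be a $\Sigma_1$ sentence such that $T+\tau$ is consistent and
proves $\pi$. Starting from any programming language $U$, define $U'$ as
follows. On input $00p$, it runs $U(p)$. On input $1p$, it searches for a
witness to $\tau$, and then prints the integer with binary expansion $1p$. On
other inputs it does not halt. Then $U'$ satisfies Equation~\ref{optimal}.
Counting the programs of the two kinds, EA proves, for each $L\ge1$,
$$\tau\rightarrow m\le N-(2^L-1)\qquad\mbox{and}\qquad
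\neg\tau\rightarrow m\ge N-(2^{L-1}-1).$$
Let $i=\mu_L(T+\tau)$. By the first implication, $i\le N-(2^L-1)$. By the
second, $T+\neg\tau$ also proves $m\ge i$. So $T\vdash m\ge i$, and
$$\mu_L(T)\ \ge\ \mu_L(T+\tau)\ \ge\ \mu_L(T+\pi)\ \ge\ \mu_L(T).$$
For $L=0$, EA proves $m=N$, and the equality holds as well. \qed

\section*{The Limits of the Converse}

One would like Theorems~2 and~3 to hold for all theories, with no hierarchy. A
trivial obstacle is that a simple theory can be listed by a complicated
machine. This suggests measuring $T$ by the simplest theory that is provably
equiconsistent with it. The next example shows that even then the statements
are false.

\begin{quote}
{\bf Example 1.} There is a computable sequence of true finite extensions
$S_1,S_2,\ldots$ of PA, and a constant $c$, such that $L(S_n)\le c$ and
$s_L(S_n)\ge2^{L-c}$ for all $n$ and all $L\ge c$. Yet for $n\ne k$, PA does
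not prove $\con(S_n)\rightarrow\con(S_k)$.
\end{quote}

\noindent{\bf Proof.} We use Kripke's construction~\cite{Kripke}. By the
recursion theorem, there is a machine $M$ that searches for the first
$\PA_1$-proof of a sentence $\neg R_n$ and then prints $n$, where $R_n$ is the
sentence ``$M$ halts and prints $n$''. If $M$ halted, $\PA_1$ would be
inconsistent. So $M$ does not halt, and $\PA_1+R_n$ is consistent for every
$n$. Let $S_n=\PA+\neg R_n$ for $n\ge1$, and let $Z=\PA_1+R_0$.

Fix $n\ge1$. Reason in EA, and assume $\con(S_n)$. There are three cases.
\begin{enumerate}
\item $M$ prints $n$. By (P3), $S_n$ then proves $R_n$, so this case is
excluded.
\item $M$ prints some other number. By (P3), PA then proves $\neg R_n$. So PA
has the same theorems as $S_n$, and is consistent.
\item $M$ does not halt. Then $\PA_1$ does not prove $\neg R_0$, so $Z$ is
consistent. Also, $Z$ contains $S_n$, because $R_0$ implies $\neg R_n$.
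\end{enumerate}
Thus EA proves that if $S_n$ is consistent, then one of the two fixed theories
PA and $Z$ is consistent and contains $S_n$. Applying the lemma and Theorem~1
to these two theories gives both bounds, with a constant independent of $n$.

Finally, for $n\ne k$, the consistent theory $\PA_1+R_k$ proves
$\neg\con(S_k)$, as in the first case. It also proves $\con(S_n)$, because it
proves $\con(\PA)$ and, as in the second case, that $S_n$ has the same theorems
as PA. \qed

\medskip
One might also hope that Theorem~2 bounds the actual gain
$\mu_L(T+\con(T))-\mu_L(T)$, and not only the gain $s_L(T)$ that $T$ can
certify. This fails in every programming language.

\begin{quote}
{\bf Example 2.} There is a recursively enumerable hierarchy that contains, for
every large $L$, a theory $T$ with
$$H(T|L)\ge L-O(1)\qquad\mbox{and}\qquad
\mu_L(T+\con(T))-\mu_L(T)\ge2^{L-O(1)}.$$
\end{quote}

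\noindent{\bf Proof.} Fix $L$, and put $a=2^{L+1}$. Let $k_t$ be the largest
$k\in\{0,\ldots,2^L\}$ that $V(q,L)$ does not print within $t$ steps for any
$q$ with $|q|<L$. It exists because there are fewer than $2^L$ such strings.
The sequence $k_t$ is nonincreasing, and its limit $k(L)$ satisfies
$H(k(L)|L)\ge L$.

For $j\le2^L$, let $S_{L,j}$ be the machine that lists the axioms of $\PA_a$
and, if it ever finds a $t$ with $k_t<j$, also lists the axioms of
$\PA_{a+j}$. We take the map $(L,j)\mapsto S_{L,j}$ to be computable and
one-to-one. EA proves that $S_{L,j}$ contains $\PA_a$ and is contained in
$\PA_{a+j}$.

The set of all $S_{L,j}$ with $k(L)\le j\le2^L$ is recursively enumerable and
consists of true theories. We check that it is a hierarchy. If
$k(L)\le j'<j$, then $S_{L,j}$ contains $\PA_{a+j}$, so it is above
$S_{L,j'}$. A member with first index greater than $L$ contains $\PA_{2a}$, so
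it is above every $S_{L,j}$, because $2a>a+2^L$.

Now let $T=S_{L,k(L)}$. Since $k(L)$ is computable from $T$, we have
$H(T|L)\ge L-O(1)$. On the other hand, $T$ has the same theorems as $\PA_a$,
and $T+\con(T)$ contains $\PA_{a+1}$. Since $H(\PA_a|L)=O(1)$,
Equation~\ref{gain} for $\PA_a$ gives the stated gain. \qed

\end{document}
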